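\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title[The half dual polar graphs and their companions]
{A characterization of the half dual polar graphs and their companions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every prime power $q$ and every $n$ above an absolute
constant, exactly two distance-regular graphs have the intersection numbers of
the half dual polar graph $D_{n,n}(q)$. The second one is the Ustimenko graph if
$q$ is odd, and the graph of Qiao, Xia, Ge and Koolen if $q$ is even.
\end{abstract}

\maketitle

\section{Introduction}

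Consider a $2n$-dimensional vector space over $\F_q$ with a hyperbolic quadratic
form. Its totally singular $n$-subspaces are called \emph{generators}. They are
the vertices of the dual polar graph $D_n(q)$, in which two generators are
adjacent when their intersection has dimension $n-1$. This graph is bipartite,
and its halved graph is the \emph{half dual polar graph} $D_{n,n}(q)$, a
distance-regular graph of diameter $\lfloor n/2\rfloor$.

Bannai and Ito \cite{BI} asked for a classification of the $Q$-polynomial
distance-regular graphs of large diameter. One part of their problem is to find
all graphs with the intersection numbers of a known family; see \cite{DKT} for a
survey. For the half dual polar graphs, the list of examples has grown twice.
Ivanov, Muzichuk and Ustimenko \cite{IMU} showed that the distance 1-or-2 graph
of the symplectic dual polar graph $C_{n-1}(q)$, now called the \emph{Ustimenko
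graph}, has the intersection numbers of $D_{n,n}(q)$, and that it is a different
graph when $q$ is odd. Brouwer and Hemmeter \cite{BH} studied its cliques and
showed that it is a halved graph too. Very recently, Qiao, Xia, Ge and Koolen
\cite{QXGK} constructed, for even $q$, a graph $\widetilde D_{n,n}(q)$ with the
same intersection numbers which is not vertex-transitive. For the strongly
regular case $n=5$ there is also a construction by Ihringer \cite{Ih}.

In this paper, we show that the list is now complete for $n\ge n_0$, where $n_0$
does not depend on $q$ (Theorem \ref{main}). To our knowledge, no such
classification was available for any $q$ and $n\ge6$. The closest result in this
direction is due to Koolen, Ge, Lv and Yang \cite{KGLY}, who found large cliques
in the local graphs of distance-regular graphs with classical parameters and
used them to restrict the parameters.

Metsch \cite{M95,M99} characterized most Grassmann graphs and bilinear forms
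graphs by turning large cliques, produced by the Bose--Laskar argument
\cite{BL}, into the lines of a partial linear space. Koolen, Lv and Gavrilyuk
\cite{KLG} reached a case beyond Metsch's counting conditions by bringing in the
smallest eigenvalue of the local graphs, which controls how a vertex can be
attached to a large clique. Their idea is our starting point. It cannot lead to
a partial linear space here, because an edge of $D_{n,n}(q)$ lies in $q+1$ large
cliques. We therefore let the cliques overlap, and we combine the eigenvalue
bound with Terwilliger's balanced set condition \cite{T95}. It turns out that
the neighbors of a typical vertex in a large clique form a projective plane. This
determines the order of the clique and shows that the vertex-clique incidence
graph is distance-regular (Theorem \ref{double}). We then identify the incidence
graph from its complete bipartite subgraphs.

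Section \ref{s:pre} fixes the notation and lists the results that we quote. In
Section \ref{s:BL}, we find the cliques and construct the incidence graph. Its
local structure is determined in Section \ref{s:local}, and the classification
is completed in Section \ref{s:main}.

\section{Definitions and preliminaries}\label{s:pre}

\subsection{Basic notation}
Graphs are finite and simple, and undefined terms are as in \cite{BCN}. We write
$G_i(x)$ for the set of vertices at distance $i$ from $x$ in a graph $G$. The
subgraph induced on $G(x):=G_1(x)$ is the \emph{local graph} at $x$. An
\emph{anti-clique} is a set of vertices without edges. A \emph{halved graph} of
a bipartite graph is one of its color classes, with distance $2$ as adjacency.
The \emph{extended bipartite double} of a graph $\Gamma$ has vertices $x^+,x^-$
for $x\in V(\Gamma)$, with $x^+\sim y^-$ if $x=y$ or $x\sim y$. Its halved
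graphs are isomorphic to the distance 1-or-2 graph of $\Gamma$.

Throughout, $q$ is a prime power, $n\ge n_0$, and
\[
[j]=\frac{q^j-1}{q-1},\qquad r=q+1,\qquad m=[n].
\]
Note that $[3]=qr+1$. The symbol $O^*(X)$ stands for a quantity of absolute
value at most $q^{\ell}X$, where $\ell$ is an absolute constant. We write
$a\approx b$ if $a=b+O^*(1/m)$, and $a\lesssim b$ if $a\le b+O^*(1/m)$. A
property holds for \emph{almost all} members of a set if the proportion of
exceptions is $O^*(m^{-\varepsilon})$ for an absolute constant $\varepsilon>0$.
Only finitely many such estimates occur, and $m\ge q^{n-1}$. We take the absolute
constant $n_0$ so large that each term $O^*(m^{-\varepsilon})$ is smaller than
any fixed power of $1/q$ with which it is compared.

\subsection{Distance-regular graphs}
The graph $D_n(q)$ is distance-regular with valency $m$ and $c_i=[i]$. From now
on, $G$ is a distance-regular graph with the intersection numbers of
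$D_{n,n}(q)$, and $\partial$ is its distance function. Thus $G$ has
\begin{gather*}
k=\frac{m(m-1)}{r},\qquad a_1=rm-[3]-1,\qquad a_2=(q^2+1)rm+O^*(1),\\
c_2=(q^2+1)[3],\qquad c_3=O^*(1).
\end{gather*}
It has classical parameters
$(D,b,\alpha,\beta)=(\lfloor n/2\rfloor,q^2,q^2+q,\beta)$, where $\beta=m-1$ for
even $n$ and $\beta=qm$ for odd $n$. Put
\[
\theta=\frac{m-r}{q},\qquad \omega_i=q^{-i}-\frac{r}{q^n+q}.
\]
A direct calculation shows that
\begin{equation}\label{rec}
c\,\omega_{i-1}+(m-c)\,\omega_{i+1}=\theta\omega_i
\quad\text{if and only if}\quad c=[i].
\end{equation}

\begin{lemma}\label{gram}
There are Euclidean vectors $\tilde x$ and $\hat x$, for $x\in V(G)$, such that
$\ip{\tilde x}{\tilde y}=\omega_{2\partial(x,y)}$ and
$\ip{\hat x}{\hat y}=q^{-2\partial(x,y)}$.
\end{lemma}

\begin{proof}
Let $d$ be the distance in $D_n(q)$. The matrix $(q^{-d(x,y)})=(q^{-n}|x\cap y|)$
is positive semidefinite. By \eqref{rec}, the rows of $(\omega_{d(x,y)})$ are
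eigenvectors of $D_n(q)$ for $\theta\ne m$, so they sum to zero. Hence the second
matrix is the compression of the first to the orthogonal complement of the
all-one vector, and it is positive semidefinite too. Restrict both matrices to a
color class. The eigenvalues of the restrictions depend only on the intersection
numbers of $D_{n,n}(q)$, so the corresponding matrices of $G$ are Gram matrices.
\end{proof}

By \cite[Corollary 8.4.2]{BCN}, $G$ is $Q$-polynomial, and its dual eigenvalues
are a non-constant affine function of $b^{-i}$. So the balanced set condition for
two vertices at distance $2$ takes the following form.

\begin{lemma}[cf.~\cite{T95}]\label{bal}
Let $b=q^2$ and $\partial(x,y)=2$. For every vertex $z$,
\[
\sum_{w\in G_1(x)\cap G_2(y)}b^{-\partial(w,z)}
-\sum_{w\in G_2(x)\cap G_1(y)}b^{-\partial(w,z)}
=\frac{a_2}{b+1}\bigl(b^{-\partial(x,z)}-b^{-\partial(y,z)}\bigr).
\]
\end{lemma}

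The Terwilliger polynomial of $G$ has degree $4$ and a negative leading
coefficient, and it is nonnegative at the non-principal eigenvalues of the local
graphs. Its roots are $-b-1$, $-1$, $\beta-\alpha-1$ and
$\alpha b\frac{b^{D-1}-1}{b-1}-1$. The last two equal $m-[3]-1$ and $qm-[3]$ in
some order, which gives the next lemma.

\begin{lemma}[{cf.~\cite[Section 3.2]{GK}}]\label{gap}
No local graph of $G$ has a non-principal eigenvalue strictly between $-1$ and
$m-[3]-1$.
\end{lemma}

We also need one elementary computation.

\begin{lemma}\label{zero}
Let $H$ consist of an $r$-regular bipartite graph with parts $A,B$ of size $[3]$,
a vertex $y$ joined to all of $A$, and a vertex $u$ joined to all of $B$. Given
vectors $\hat v$, for $v\in V(H)$, put
\[
\rho=\sum_{v\in A}\hat v-\sum_{v\in B}\hat v-q(\hat y-\hat u).
\]
If $\ip{\hat v}{\hat w}-q^{-d_H(v,w)}$ is a constant, then $\rho=0$. If it is
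always $\approx0$, then $\|\rho\|^2\approx0$.
\end{lemma}

\begin{proof}
The coefficients of $\rho$ sum to zero, so we may take the constant to be $0$.
Then $\ip{\rho}{\hat y}=[3](q^{-1}-q^{-2})-q+q^{-2}=0$, and for $v\in A$,
\[
\ip{\rho}{\hat v}=(1+qr\cdot q^{-2})-(rq^{-1}+q^2\cdot q^{-3})-(1-q^{-1})=0.
\]
By symmetry, $\rho$ is orthogonal to all the vectors. In the second case the same
equations hold with $\approx$.
\end{proof}

\subsection{Dual polar graphs}\label{s:dp}
We recall the construction of \cite[Section 3]{QXGK}. Let $W=\F_q^{n-1}$, and
give $W\oplus W^*$ the quadratic form $(u,\xi)\mapsto\xi(u)$ and the bilinear
form $\kappa((u,\xi),(v,\eta))=\eta(u)$. Suppose that a set $\mathcal L_M$ of
functions $M\to\F_q$ is given for each generator $M$. The graph
$\Delta(\mathcal L)$ is obtained from $D_{n-1}(q)$ by adding a vertex $(M,g)$ for
each $g\in\mathcal L_M$. This vertex is joined to $M$, and to those $(M',g')$ for
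which $M\sim M'$ and $g=g'$ on $M\cap M'$.

If $\mathcal L_M=M^*$ for all $M$, then $\Delta(\mathcal L)\cong D_n(q)$
\cite[Theorem 3.1]{QXGK}. If $q$ is even and $\mathcal L_M$ is the set of
quadratic forms on $M$ with polar form $\kappa|_M$, then $\Delta(\mathcal L)$ is
denoted by $\widetilde D_n(q)$, and its halved graph by $\widetilde D_{n,n}(q)$.

A \emph{quad} of a bipartite graph will mean a subgraph $K_{r,r}$. It is
\emph{gated} if for every vertex $v$ it contains a vertex $g$, the \emph{gate},
such that $d(v,w)=d(v,g)+d(g,w)$ for all $w$ in the quad. Cameron's
characterization of dual polar spaces and the classification of polar spaces
give the following.

\begin{theorem}[cf.~\cite{Cam,Tits}]\label{cameron}
Suppose that a connected bipartite graph has diameter $e\ge4$, and that any two
vertices at distance $2$ have $r$ common neighbors and lie in a gated quad. Then
the graph is isomorphic to $D_e(q)$.
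\end{theorem}

\begin{theorem}[{cf.~\cite[Theorem 9.4.4]{BCN}}]\label{near}
Suppose that a distance-regular graph of diameter $e\ge4$ has valency $q[e]$,
$c_i=[i]$ and $a_i=(q-1)[i]$, and that each edge lies in a clique of order $r$.
Then it is one of the dual polar graphs $B_e(q)$ and $C_e(q)$.
\end{theorem}

The distance 1-or-2 graph of $B_{n-1}(q)$ is $D_{n,n}(q)$, and
$B_{n-1}(q)\cong C_{n-1}(q)$ for even $q$; see \cite[Section 9.4]{BCN}. Every
closed walk in $D_e(q)$ can be contracted through quadrangles. Indeed, a vertex
of the walk farthest from the starting point can be replaced by the gate of a
quad, unless the walk backtracks there.

\section{A Bose--Laskar argument with overlapping cliques}\label{s:BL}

For a maximal clique $C$ of $G$, let $S_C$ be the set of vertices outside $C$
that are within distance $2$ of every vertex of $C$. For $y\notin C$, put
$\phi(y)=\phi_C(y)=|G(y)\cap C|$. Then $\phi(y)\le c_2$, and $y\in S_C$ if
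$\phi(y)>0$. In particular, two maximal cliques share at most $c_2$ vertices. A
vertex outside $C\cup S_C$ is within distance $2$ of at most $c_3$ vertices of
$C$.

Two maximal cliques $C,K$ are \emph{near} if $K\subseteq C\cup S_C$. This
relation is symmetric, and it holds when $C$ and $K$ meet. If it fails, then at
most $c_3$ vertices of $K$ lie in $C\cup S_C$.

\begin{lemma}\label{cover}
Let $\partial(x,y)=i\in\{1,2\}$. The neighbors of $y$ at distance at most $i$
from $x$ are covered by $O^*(1)$ maximal cliques containing $y$. If $i=1$, these
cliques can be chosen to contain $x$ as well.
\end{lemma}

\begin{proof}
Let $B$ be the adjacency matrix of $G(y)$. The vectors
$v_z=\hat z-q^{-2}\hat y$, for $z\in G(y)$, have Gram matrix
$(q^{-2}-q^{-4})(B+(q^2+1)I)$; this is the bound $-q^2-1$ on the smallest
eigenvalue of $G(y)$. So they have length less than $1$, and nonadjacent vertices
give orthogonal vectors. Let $Z$ be the set to be covered. For $z\in Z$ we have
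$\ip{\hat x}{v_z}\ge q^{-2i}-q^{-2i-2}\ge q^{-6}$. By Bessel's inequality, an
anti-clique in $Z$ has at most $q^{12}$ vertices.

Take a largest anti-clique $z_1,\dots,z_s$ in $Z$. For each $j$, the vertices of
$Z$ that are neither equal nor adjacent to any $z_h$ with $h\ne j$ form a clique.
At most $\binom s2c_2$ vertices of $Z$ remain, and we cover them one by one.
Finally, extend these cliques to maximal ones through $y$, and through $x$ if
$i=1$.
\end{proof}

\begin{lemma}\label{degree}
There is an absolute constant $\ell$ such that every maximal clique $C$ of order
$c\ge q^{\ell}$ has the following properties.
\begin{enumerate}[(a)]
\item Each $y\in S_C$ has $q^2c+rm+O^*(1)$ neighbors in $S_C$.
\item The mean of $\phi$ on $S_C$ is $[3]+O^*(1/c)$.
\item $c\ge m-O^*(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $x\in C\cap G_2(y)$. By Lemma \ref{cover}, let $\mathcal K$ cover the
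neighbors of $y$ within distance $2$ of $x$, and let $\mathcal K'$ cover the
neighbors of $x$ within distance $2$ of $y$. Choose $z\ne x$ in $C\cap G_2(y)$,
outside all members of $\mathcal K'\setminus\{C\}$, and outside $K\cup S_K$ for
all $K\in\mathcal K$ not near $C$. This excludes only $O^*(1)$ vertices of $C$.
Put
\[
\xi=|G(x)\cap G(z)\cap G_2(y)|,\qquad \zeta=|G(y)\cap G_2(x)\cap G_2(z)|.
\]
As $z$ has at most $c_2$ neighbors in each member of $\mathcal K'\setminus\{C\}$,
we have $\xi=c+O^*(1)$. Both $\zeta$ and $|G(y)\cap S_C|$ differ by $O^*(1)$ from
the sum of the orders of the members of $\mathcal K$ near $C$, because any other
member contributes at most $c_3$ vertices to either number. With $b=q^2$,
Lemma \ref{bal} reads
\[
\frac{a_2+(b-1)\xi}{b^2}-\frac{a_2+(b-1)\zeta}{b^3}
=\frac{a_2(b-1)}{(b+1)b^2}+O^*(1).
\]
Hence $\zeta=b\xi+a_2/(b+1)+O^*(1)$, which proves (a).

(b) For $y\in S_C$, count the paths of length $2$ from $y$ to $C$ whose middle
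vertex is outside $C$:
\[
\sum_{z\in G(y)\cap S_C}\phi(z)=\phi(y)(rm-c)+cc_2+O^*(1).
\]
Summing over $y$ and using (a), we get
$(q^2+1)c\sum\phi=cc_2|S_C|+O^*(|S_C|)$.

(c) Put $t=c/m\le r$. We have
\begin{equation}\label{mom}
\sum\phi=c(k-c+1),\qquad \sum\phi(\phi-1)=c(c-1)(a_1-c+2).
\end{equation}
The ratio of the second sum to the first is $\approx rt(r-t)$. By (b) and the
Cauchy--Schwarz inequality, it is at least $qr-O^*(1/c)$. So
$t(r-t)\ge q-O^*(1/c)\ge1$ if $\ell$ is large enough. Then $t\ge1/r$, and the
error term is $O^*(1/m)$. Thus $(t-1)(q-t)\gtrsim0$, and $t\gtrsim1$.
\end{proof}

Call a maximal clique $C$ \emph{grand} if $|C|\ge m/2$, and call $t_C=|C|/m$ its
\emph{weight}. By Lemma \ref{degree}, all weights are $\gtrsim1$, and all other
maximal cliques have order $O^*(1)$.

\begin{lemma}\label{weights}
Let $C$ be a grand clique.
\begin{enumerate}[(a)]
\item The grand cliques on any edge have total weight $\approx r$, so there are
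at most $r$ of them. All but $O^*(1)$ common neighbors of the edge lie in exactly
one of them.
\item For $y\in S_C$, the grand cliques on $y$ that are near $C$ have total
weight $\approx q^2t_C+r$.
\item If $K\ne C$ is grand and $|K\cap C|=s+1\ge2$, then
$s(r-t_K)\lesssim q^2t_C$ and $s\le q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $O^*(1)$ maximal cliques cover all but $O^*(1)$ vertices of a grand clique,
then it is one of them. So (a) follows from Lemma \ref{cover} and the value of
$a_1$, and (b) follows from Lemma \ref{degree}(a) and its proof.

For (c), choose $y\in K\setminus C$ in no other grand clique that contains two
vertices of $K\cap C$. By (a), the grand cliques on $y$ that meet $K\cap C$ have
total weight $\approx t_K+(s+1)(r-t_K)=r+s(r-t_K)$. Now use (b), and note that
$t_C\lesssim r-t_K$ by (a).
\end{proof}

\begin{lemma}\label{one}
Every grand clique $C$ has weight $\approx1$.
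\end{lemma}

\begin{proof}
Call $y\in S_C$ \emph{generic} if any two vertices of $\Phi=G(y)\cap C$ lie with
$y$ in exactly one grand clique. By Lemma \ref{weights}(a), only $O^*(m^2)$
vertices are not generic, while $|S_C|\ge m^3/O^*(1)$ by \eqref{mom}.

For generic $y$, the grand cliques on $y$ make $\Phi$ a linear space with at most
$r$ lines on each point. If there is at most one line, then $\phi(y)\le q^2+1$ by
Lemma \ref{weights}(c). Otherwise every line misses a point, and so it has at
most $r$ points. Then $\phi(y)\le[3]$, with equality only if $\Phi$ is a
projective plane of order $q$. By Lemma \ref{degree}(b), equality holds for some
generic $y$. Fix this vertex. Let $A$ be the set of the $[3]$ grand cliques on
$y$ that meet $C$. Each of them has weight $\approx1$, by
Lemma \ref{weights}(a).

For a grand clique $K$, put $\hat K=q|K|^{-1}\sum_{z\in K}\hat z$. Then
$\ip{\hat K}{\hat K}\approx1$, and $\ip{\hat K}{\hat K'}\approx q^{-2}$ for a
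grand clique $K'\ne K$ near $K$. Also, $\ip{\hat z}{\hat K}$ is $\approx q^{-1}$
for $z\in K$ and $\approx q^{-3}$ for $z\in S_K$. By Lemma \ref{zero}, the vector
\[
\rho=\sum_{K\in A}\hat K-\sum_{w\in\Phi}\hat w-q(\hat y-\hat C)
\]
satisfies $\|\rho\|^2\approx0$. A grand clique $K'\notin A$ on $y$ that is near
$C$ would have
\[
\ip{\rho}{\hat K'}\approx[3](q^{-2}-q^{-3})-1+q^{-1}=q^{-1}-q^{-3},
\]
contrary to the Cauchy--Schwarz inequality. Therefore $q^2t_C+r\approx[3]$ by
Lemma \ref{weights}(b).
\end{proof}

\begin{lemma}\label{exact}
Every grand clique $C$ has $m$ vertices, and $\phi_C$ takes only the values $0$
and $[3]$. Every edge lies in $r$ grand cliques, and two grand cliques share $0$
or $r$ vertices.
\end{lemma}

\begin{proof}
By Lemmas \ref{weights} and \ref{one}, an edge lies in exactly $r$ grand cliques,
two grand cliques share at most $r$ vertices, and each $y\in S_C$ lies in exactly
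$[3]$ grand cliques $K$ near $C$. Summing over the latter, we get
\begin{equation}\label{upper}
r\phi(y)=\sum_K|K\cap C|\le r[3].
\end{equation}
So $f=\phi-[3]$ is nonpositive. By Lemma \ref{degree}(b), it vanishes at all but
$O^*(m^2)$ vertices of $S_C$. Choose $x\in C$ adjacent to only $O^*(m)$ of these
exceptions, and write $|C|=m+\delta$, where $\delta=O^*(1)$.

Let $B$ be the adjacency matrix of $G(x)$, let $\chi$ be the characteristic
vector of $C\setminus\{x\}$, and put $\eta=m-[3]-1$. Then
$(B-\eta I)\chi=qr\mathbf1+h$, where $h$ equals $\delta$ on $C\setminus\{x\}$ and
$f$ elsewhere. Both $\|h\|^2$ and $\ip{\mathbf 1}{h}$ are $O^*(m)$. Let $\chi_0$
and $h_0$ be the projections of $\chi$ and $h$ to $\mathbf1^\perp$. By
Lemma \ref{gap},
\[
0\le\ip{(B+I)\chi_0}{(B-\eta I)\chi_0}
=\|h_0\|^2+(\eta+1)\ip{\chi_0}{h_0}=\delta m^2+O^*(m).
\]
Hence the integer $\delta$ is nonnegative. On the other hand, for every $x\in C$,
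\[
\sum_{y\in G(x)\setminus C}f(y)=(|C|-1)(a_1-|C|+2)-qr(k-|C|+1)
=\delta(q^n-\delta).
\]
As $f\le0$, we conclude that $\delta=0$, and that $f(y)=0$ whenever $\phi(y)>0$.
Equality in \eqref{upper} gives the last assertion.
\end{proof}

Let $\Delta$ be the incidence graph of the vertices and the grand cliques of $G$,
and let $d$ be its distance function. For vertices $y,u$ of $\Delta$, let
$P(y,u)$ be the set of neighbors of $y$ at distance $d(y,u)-1$ from $u$.

\begin{theorem}\label{double}
The graph $\Delta$ is distance-regular with the intersection numbers of $D_n(q)$,
and $G$ is one of its halved graphs. There are vectors $\hat v$, for
$v\in V(\Delta)$, such that $\ip{\hat v}{\hat w}=q^{-d(v,w)}$ and
\begin{equation}\label{three}
\sum_{v\in P(y,u)}\hat v-\sum_{v\in P(u,y)}\hat v=q(\hat y-\hat u)
\qquad\text{whenever }d(y,u)=3.
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{exact}, $G$ is a halved graph of $\Delta$, and a vertex of $G$ lies
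in $kr/(m-1)=m$ grand cliques. Moreover, $|P(y,u)|=[i]$ if $d(y,u)=i\le3$. For a
grand clique $C$, put $\tilde C=\theta^{-1}\sum_{z\in C}\tilde z$. Applying
\eqref{rec}, first to a vertex and a clique and then to two cliques, we find that
\begin{equation}\label{inner}
\ip{\tilde u}{\tilde w}=\omega_{d(u,w)}
\end{equation}
when $d(u,w)\le3$. By Lemma \ref{zero}, the vectors $\tilde v$ satisfy
\eqref{three}.

Now \eqref{inner} follows for all $i=d(u,w)$ by induction. Indeed, for $i\ge4$
choose $y$ with $d(y,u)=3$ and $d(y,w)=i-3$. Then \eqref{three} gives
$[3](\omega_{i-2}-\omega_{i-1})=q(\omega_{i-3}-\ip{\tilde u}{\tilde w})$, so
$\ip{\tilde u}{\tilde w}=\omega_i$.

For any vertex $u$ of $\Delta$, the vector
$\theta\tilde u-\sum_{v\sim u}\tilde v$ is orthogonal to each of its terms, by
\eqref{rec} with $i=0,1$. So it is zero. Its inner product with $\tilde w$ now
shows, again by \eqref{rec}, that $|P(u,w)|=[d(u,w)]$ for all $w$. Finally,
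$\hat v$ is obtained by appending a constant coordinate to $\tilde v$.
\end{proof}

\section{The local structure of the incidence graph}\label{s:local}

We start with two consequences of Theorem \ref{double}.

\begin{lemma}\label{basic}
The following hold in $\Delta$.
\begin{enumerate}[(a)]
\item Let $d(a,z)=d(a,z')=3$ and $d(z,z')=2$. If exactly $j$ common neighbors of
$z$ and $z'$ lie in $\Delta_2(a)$, then $|P(a,z)\cap P(a,z')|=qj+1$.
\item Every quad is gated.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take the inner product of \eqref{three} for the pair $a,z$ with
$\hat z'$. For (b), let $A,B$ be the sides of a quad. The vector
$\sum_A\hat a-\sum_B\hat b$ has squared length $2r(1+q^{-1}-rq^{-1})=0$. Suppose
that the vertices of the quad nearest to $v$ lie in $A$, and that there are $j$
of them. The inner product with $\hat v$ gives $jq^2+(r-j)=rq$, so $j=1$.
\end{proof}

Fix a vertex $x$ of $\Delta$. We call the vertices at distance $1$, $2$ and $3$
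from $x$ \emph{points}, \emph{blocks} and \emph{planes}. The points of a block or
a plane $u$ are the members of $P(x,u)$, and set notation applied to $u$ refers
to this set. Different blocks may have the same points. The \emph{lines} of a
plane are the blocks adjacent to it.

There are $m$ points, and each is on $m-1$ blocks. A block has $r$ points, and
two points are on $q$ blocks. A plane has $[3]$ points and $[3]$ lines, with $r$
lines on each of its points; it need not be a projective plane. Two blocks with
exactly one common point are lines of $q$ planes.

A block is \emph{regular} if it lies with $x$ in a quad, that is, if there are
$q$ blocks with its point set. By Lemma \ref{basic}(b),
\begin{equation}\label{closed}
\text{if $P(x,v)$ contains two points of a regular block, then it contains all
of them.}
\end{equation}
The aim of this section is to show that the regular blocks are either all blocks
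or the blocks on one point.

\begin{lemma}\label{collinear}
If three points are not on a block, then they lie in only $O^*(1)$ planes.
\end{lemma}

\begin{proof}
Let the points be $a,p_1,p_2$. For each of the $rm+O^*(1)$ vertices
$v\in\Delta_2(p_1)\cap\Delta_2(p_2)$, let $\nu(v)$ be the number of common
neighbors of $v,p_1,p_2$. Then $\sum\nu=r(m-2)$ and $\sum\nu(\nu-1)=rq(q-1)$, so
$\sum(\nu-1)^2=O^*(1)$. Hence all but $O^*(1)$ planes on $p_1,p_2$ have one of
the $q$ blocks $z$ on $p_1,p_2$ as a line. If such a plane contains $a$, it
belongs to the set $P(z,a)$, which has size $[3]$.
\end{proof}

The next lemma replaces Pasch's axiom.

\begin{lemma}\label{pasch}
Let $z,y_1$ be blocks with $z\cap y_1=\{c\}$. Let $y_2$ be a block at distance
$2$ from both, with $c\notin y_2$, and let $a\in y_2\setminus(z\cup y_1)$. Then
some plane with lines $z$ and $y_1$ contains $a$.
\end{lemma}

\begin{proof}
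The set $P(a,z)\cap P(a,y_1)$ contains $y_2$ and the $r$ common neighbors of $a$
and $c$. By Lemma \ref{basic}(a), at least two common neighbors of $z$ and $y_1$
lie in $\Delta_2(a)$. Only one of them is a point.
\end{proof}

\begin{lemma}\label{spread}
If almost all points lie on a regular block with the point $o$, then all blocks
on $o$ are regular.
\end{lemma}

\begin{proof}
Suppose that $z\ni o$ is not regular. Let $p\in z\setminus\{o\}$, and let $z'$ be
any block on $o,p$. By \eqref{closed}, a regular block on $o$ has no other point
in $z\cup z'$. Choose a block $y$ on $p$ but not on $o$, each of whose other
points lies on a regular block with $o$. These regular blocks cover a set $Y$ of
$q^2$ points besides $o$.

Let $u$ be a plane with lines $y,z$, and $u'$ a plane with lines $y,z'$. By
\eqref{closed}, their point sets are $Y\cup z$ and $Y\cup z'$. We have
$|u\cap u'|\equiv1\pmod q$, trivially if $u=u'$ and by Lemma \ref{basic}(a)
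otherwise. Since $|z\cap z'|\ge2$, this forces $|z\cap z'|=r$. As $z'$ was
arbitrary, $z$ is regular, a contradiction.
\end{proof}

A \emph{cone} with \emph{apex} $o$ is a family of $r$ disjoint $q$-sets of
points, its \emph{fibers}, with the following properties. For each fiber $F$, the
set $F\cup\{o\}$ is the point set of a regular block. A block meeting two fibers
meets all of them. Three points from different fibers are on exactly one block.
The $q^3$ blocks meeting all fibers are the \emph{conics} of the cone. Two
disjoint sets are fibers of at most one cone.

\begin{lemma}\label{generic}
Either almost all blocks are regular, or there is a point $o$ such that almost
all blocks are conics of cones with apex $o$.
\end{lemma}

\begin{proof}
Say that two blocks, possibly equal, are \emph{linked} if they have at least two
common points. A block is linked to $O^*(1)$ blocks. A plane is \emph{clean} if
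no block is linked to two of its lines. Two blocks are lines of at most $r$
planes, so only $O^*(m^2)$ planes are not clean. Counting pairs of points shows
that a clean plane is a projective plane. If a block is linked to one of its
lines, then it has no point in the plane outside that line.

A block is \emph{planar} if it is a line of at most $\sqrt m$ planes that are not
clean. Almost all blocks are planar. If $y$ is planar and $p\in y$, then almost
all blocks on $p$ are lines of a clean plane together with $y$.

\begin{claim}\label{cl:transfer}
Let $y,y'$ be lines of a clean plane with $y\cap y'=\{p\}$. Take two points
$p_1,p_2$ of $y\setminus\{p\}$ and two points $p_1',p_2'$ of $y'\setminus\{p\}$.
Then every block $z$ on $p_1,p_2$ is a line of a plane containing $p_1',p_2'$.
\end{claim}

\begin{proof}
Let $y_i$ be the line of the clean plane on $p_i,p_i'$, and apply
Lemma \ref{pasch} with $c=p_1$ and $a=p_2'$.
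\end{proof}

For a point $p$ on a planar block, let $T(p)$ be the set of points $a$ with the
following property: whenever $p,p_1,p_2$ are three points of a planar block, some
block contains $a,p_1,p_2$. For the other points, put $T(p)=\{p\}$. Clearly
$p\in T(p)$ and $|T(p)|\le qr$.

\begin{claim}\label{cl:meet}
If $p,p_1,p_2$ are three points of a planar block $y$, then every planar block
$z$ on $p_1,p_2$ meets $T(p)$.
\end{claim}

\begin{proof}
On each block $y'\ni p$, choose two further points $p_1',p_2'$. For almost all
$y'$, Claim \ref{cl:transfer} gives a plane with line $z$ that contains
$p_1',p_2'$. A plane contains the chosen pairs of only $O^*(1)$ blocks $y'$. So
for almost all $y'$ this plane is clean, and its line $z'$ on $p_1',p_2'$ meets
$z$. Hence some point $a\in z$ lies on $z'$ for at least $m/(2r)$ blocks $y'$.

Let $p,p_1'',p_2''$ be three points of any planar block $y''$. For almost all of
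those blocks $y'$, Claim \ref{cl:transfer} applies to $y',y''$ and $z'$. It gives
a plane containing $a,p_1',p_2',p_1'',p_2''$. Thus $a,p_1'',p_2''$ lie in at
least $m/O^*(1)$ planes. By Lemma \ref{collinear} they are on a block, so
$a\in T(p)$.
\end{proof}

Call a block \emph{good} if it is planar and meets each set
$\bigcup_{a\in T(p)}T(a)$ in at most one point. The second condition fails for
only $O^*(m)$ blocks. Call a block \emph{typical} if all blocks reached from it
by at most three links are good. Almost all blocks are typical. Fix a typical
block $y$, and let $T_0,\dots,T_q$ be the sets $T(p)$ for $p\in y$.

\begin{claim}\label{cl:trans}
The sets $T_i$ are disjoint and have a common size $f\le q$. A block meeting two
of them meets each of them once. Three points from different sets $T_i$ are on at
least one block.
\end{claim}

\begin{proof}
Let $p,p_1,p_2$ be three points of a block at most two links from $y$. By
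Claim \ref{cl:meet} and goodness, each of the $q$ blocks on $p_1,p_2$ has exactly
one point in $T(p)$, and this point is not $p_1$ or $p_2$. By definition, every
$a\in T(p)$ arises in this way. The same statements hold for the triple
$a,p_1,p_2$, and goodness shows that each block has the same point in $T(a)$ as
in $T(p)$. Hence $T(a)=T(p)$ and $|T(p)|\le q$. Since $y$ is good, it follows
that the $T_i$ are disjoint.

By induction, every block at most three links from $y$ has one point in each
$T_i$. Along each of these three links, we may keep two prescribed points and
move a third one anywhere in its set $T_i$. So any two points from different sets
are on a block at most two links from $y$, and any three are on a block. This
proves the last two assertions. Finally, the number of blocks meeting all the
sets is $q|T_i||T_j|$ for all $i\ne j$. As $r\ge3$, the sizes are equal.
\end{proof}

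Let $\mathcal C$ be the set of these $qf^2$ blocks.

\begin{claim}\label{cl:f}
Either $f=1$, or $f=q$ and any two blocks of $\mathcal C$ are at distance $2$.
\end{claim}

\begin{proof}
For a block $z$, the vector $e_z=q\hat z+\hat x-\sum_{p\in z}\hat p$ is
orthogonal to $\hat x$ and to $\hat p$ for all points $p$. From this one finds
\[
\frac{\ip{e_z}{e_{z'}}}{1-q^{-2}}=
\begin{cases}
q^2+1-|z\cap z'|&\text{if }z=z',\\
1-|z\cap z'|&\text{if }d(z,z')=2,\\
0&\text{if }d(z,z')=4.
\end{cases}
\]
In the last case $1-|z\cap z'|=1$. Each point of $T_i$ is on $qf$ blocks of
$\mathcal C$. Therefore
\[
0\le\frac{\|\sum_{z\in\mathcal C}e_z\|^2}{(1-q^{-2})|\mathcal C|}
\le q^2+qf^2-rqf=q(f-1)(f-q),
\]
and the second inequality is strict if distance $4$ occurs in $\mathcal C$.
\end{proof}

\begin{claim}\label{cl:apex}
If $f=q$, then the sets $T_i$ are the fibers of a cone.
\end{claim}

\begin{proof}
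Only the apex remains to be found. Put $Y=\bigcup T_i$ and let $z\in\mathcal C$.
If $a,a'\in Y\setminus z$ are in different sets $T_i$, then all their common
neighbors lie in $\Delta_2(z)$. So $P(z,a)=P(z,a')$ by Lemma \ref{basic}(a).
Hence a plane with line $z$ that contains one point of $Y\setminus z$ contains
$Y$. Such planes exist, since $|P(z,a)|=[3]>r$. Let $Y\cup\{o\}$ be the point set
of one of them, and let $U$ be the set of all planes with this point set.

Let $u\in U$. Its $q^2$ lines missing $o$ belong to $\mathcal C$. Each of its
other lines has a point set $T_i\cup\{o\}$, and counting the incidences with
$T_i$ shows that each $i$ occurs once. Let $\mu_i\ge1$ be the number of blocks
with point set $T_i\cup\{o\}$. Such a block and any $z\in\mathcal C$ are lines of
$q$ planes, all in $U$. So each $z\in\mathcal C$ is a line of exactly $q\mu_i$
members of $U$. Thus $\mu_i=\mu$ does not depend on $i$, and $|U|=q^2\mu$. By
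looking at the lines with point sets $T_0\cup\{o\}$ and $T_1\cup\{o\}$, we also
get $|U|\le q\mu^2$. Therefore $\mu=q$, and these blocks are regular.
\end{proof}

So a typical block on a point $p$ is regular if $|T(p)|=1$. Otherwise it is a
conic, and the apex is determined by $T(p)$. Choose $p$ so that almost all blocks
on $p$ are typical. Almost all points $p'$ lie on such a block, and almost all
blocks are typical and contain such a point $p'$. The lemma follows.
\end{proof}

\begin{theorem}\label{local}
For each vertex $x$ of $\Delta$, either all blocks are regular, or there is a
point $x^*$ such that the regular blocks are exactly the blocks on $x^*$.
\end{theorem}

\begin{proof}
Suppose first that almost all blocks are regular. Then Lemma \ref{spread} applies
to almost all points. Consequently it applies to every point, and all blocks are
regular.

Otherwise, let $o$ be as in Lemma \ref{generic}; from now on, all cones have apex
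$o$. By Lemma \ref{spread}, all blocks on $o$ are regular. They partition the
other points into $q$-sets, which we again call fibers. By \eqref{closed}, a
block or a plane missing $o$ meets each fiber at most once. Call a fiber
\emph{rich} if it belongs to at least $\sqrt m$ cones. Almost all fibers are
rich.

\begin{claim}\label{cl:rich}
Let $p,p_1,p_2$ be three points of a block $y\not\ni o$. If the fiber $F$ of $p$
is rich, then every $a\in F$ is on a block with $p_1,p_2$.
\end{claim}

\begin{proof}
For each cone on $F$ that contains no other point of $y$, choose a conic
$y'\ni p$ and a plane $u$ with lines $y,y'$. After discarding $O^*(1)$ cones, we
may assume that no other line of $u$ is linked to $y$. We have $o\notin u$, for
otherwise $u$ would consist of $o$ and the fibers of the cone, which miss $p_1$.
So $u$ meets the cone only in the points of $y'$. Hence each of the $qr$ other
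lines of $u$ meets $y'$ at most once and, by counting, exactly once.

Apart from $y$, there are $2q$ lines of $u$ on $p_1$ or $p_2$. None of them
contains $p$, and at most $q$ of them contain a given point of $y'$. So there are
lines $y_1\ni p_1$ and $y_2\ni p_2$ meeting $y'$ in different points
$p_1',p_2'\ne p$. Let $z$ be the conic on $a,p_1',p_2'$. By Lemma \ref{pasch},
some plane with lines $z,y_1$ contains $p_2$. A plane arises in this way from at
most $[3]$ cones. Thus $a,p_1,p_2$ lie in at least $\sqrt m/O^*(1)$ planes, and
Lemma \ref{collinear} applies.
\end{proof}

\begin{claim}\label{cl:last}
If a block $y$ meets the fibers $F_0,\dots,F_q$, and $F_1,\dots,F_q$ are rich,
then $y$ is a conic.
\end{claim}

\begin{proof}
Call a block a \emph{transversal} if it meets all of $F_0,\dots,F_q$. A plane in
$P(y,o)$ has point set $\{o\}\cup\bigcup F_i$. Each $a\in F_0$ is on $r$ of its
lines, of which at most $q$ contain $o$. So $a$ is on a transversal.

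Let $a'\in F_j$, with $j\ge1$, be on a transversal with $a$. By
Claim \ref{cl:rich}, the $q$ blocks on $a,a'$ cover each $F_i$ with $i\ne0,j$.
Hence they are all transversals. It follows that every point of
$F_1\cup\dots\cup F_q$ can serve as $a'$, so there are $q^3$ transversals. As two
points are on only $q$ blocks, every block meeting two of the fibers is a
transversal. Among three of the fibers, one is rich. So Claim \ref{cl:rich} shows
that three points from different fibers are on a block, which is unique by
counting.
\end{proof}

For any point $p\ne o$, Claim \ref{cl:last} applies to almost all blocks on $p$.
Thus every fiber is rich. By Claim \ref{cl:rich}, no block missing $o$ is
regular, and we take $x^*=o$.
\end{proof}

\section{The graphs with the intersection numbers of $D_{n,n}(q)$}\label{s:main}

We can now prove the classification.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $q$ be a
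prime power, let $n\ge n_0$, and let $G$ be a distance-regular graph with the
intersection numbers of $D_{n,n}(q)$. Then $G$ is isomorphic to one of the
following graphs:
\begin{enumerate}[(1)]
\item the half dual polar graph $D_{n,n}(q)$;
\item the Ustimenko graph, that is, the distance 1-or-2 graph of $C_{n-1}(q)$,
with $q$ odd;
\item the graph $\widetilde D_{n,n}(q)$, with $q$ even.
\end{enumerate}
In particular, there are exactly two such graphs for each $q$ and $n\ge n_0$.
\end{theorem}

\begin{proof}
Let $\Delta$ be as in Theorem \ref{double}. Call a vertex of $\Delta$ \emph{flat}
or \emph{conical} according to the two cases of Theorem \ref{local}. If all
vertices are flat, then $\Delta\cong D_n(q)$ by Lemma \ref{basic}(b) and
Theorem \ref{cameron}. So assume that there is a conical vertex.

Every edge at a flat vertex lies in more than one quad. If $x$ is conical, then
every quad on $x$ contains $x^*$. The edge $xx^*$ lies in more than one quad, and
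every other edge $xw$ lies in exactly one. In the latter case $w$ is conical, and
this quad contains $w^*$. Hence, for conical $x$,
\begin{equation}\label{star}
\begin{gathered}
\text{$x^*$ is flat or $x^{**}=x$;}\\
\text{if $x\sim w\ne x^*$, then $w$ is conical, $w^*\ne x$ and $w^*\sim x^*$.}
\end{gathered}
\end{equation}

\begin{claim}\label{cl:ust}
If $x^*$ is conical for some conical $x$, then $G$ is as in (1) or (2).
\end{claim}

\begin{proof}
By \eqref{star}, the hypothesis passes from $x$ to its neighbors. So all vertices
are conical, and $x\mapsto x^*$ is an automorphism of order $2$. Thus $\Delta$ is
the extended bipartite double of the graph $\Gamma$ obtained by contracting all
edges $xx^*$. The valency of $\Gamma$ is $m-1=q[n-1]$.

Two vertices at distance $i$ in $\Gamma$ have representatives $x,y$ with
$d(x,y)=i$ and $d(x,y^*)=i+1$. The sizes of $P(y,x)$ and $P(y^*,x)$ show that
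$\Gamma$ is distance-regular with $c_i=[i]$ and $1+c_i+a_i=[i+1]$. So
$a_i=(q-1)[i]$, and the diameter is $n-1$. Every quad is invariant under $*$ and
maps to a clique of order $r$. By Theorem \ref{near}, $\Gamma$ is $B_{n-1}(q)$ or
$C_{n-1}(q)$, and $G$ is its distance 1-or-2 graph.
\end{proof}

From now on, we assume that $x^*$ is flat for every conical $x$. Let $\Lambda$ be
the subgraph induced on the flat vertices. For $M\in\Lambda$, let $\mathcal A_M$
be the set of its conical neighbors. By \eqref{star}, these sets partition the
conical vertices, and the map $x\mapsto x^*$ is a retraction onto $\Lambda$ that
collapses the edges $xx^*$ and sends all other edges to edges. Hence $\Lambda$
contains every shortest path between two of its vertices, and
$d(x,M)=d(x^*,M)+1$ for conical $x$ and flat $M$.

\begin{claim}\label{cl:core}
We have $\Lambda\cong D_{n-1}(q)$. For each generator $M\in\Lambda$, the regular
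blocks make $\Delta(M)$ a projective space, in which the flat points form a
hyperplane.
\end{claim}

\begin{proof}
At a flat vertex $M$, the point sets of the blocks form a linear space. By
\eqref{closed}, all sets $P(M,v)$ are subspaces. In particular, two meeting lines
lie in a subspace with $[3]$ points, which is a projective plane. By the
Veblen--Young theorem, $\Delta(M)$ is $\mathrm{PG}(n-1,q)$. A quad that contains
two flat vertices at distance $2$ lies in $\Lambda$, so the flat points form a
subspace.

Suppose that $x\in\mathcal A_M$. Every line on $x$ is $P(M,w)$ for a conical
neighbor $w$ of $x$, and it contains the flat point $w^*$. So the flat points
form a hyperplane, and each of them has a conical neighbor. Since $\Lambda$ is
connected, this holds for all $M$. Thus $\Lambda$ is distance-regular with
valency $[n-1]$ and $c_i=[i]$, and Theorem \ref{cameron} applies.
\end{proof}

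We regard $\Lambda$ as the graph of the generators of $W\oplus W^*$, as in
Section \ref{s:dp}. Call a function $g$ \emph{homogeneous} if
$g(\mu v)=\mu g(v)$ for all $\mu\in\F_q$.

\begin{claim}\label{cl:labels}
We have $\Delta\cong\Delta(\mathcal L)$, where each $\mathcal L_M$ is a coset of
$M^*$ in the space of homogeneous functions on $M$. Moreover, a member of
$\mathcal L_M$ and a member of $\mathcal L_{M'}$ always differ by a linear
function on $M\cap M'$.
\end{claim}

\begin{proof}
By Claim \ref{cl:core}, we can identify the affine space $\mathcal A_M$ with the
dual space $M^*$, so that the point at infinity $M'\sim M$ is the direction of
the annihilator of $M\cap M'$.

Let $d(M,M')=i\in\{1,2\}$ and $x\in\mathcal A_M$. The subspace $P(M',x)$ has
$[i+1]$ points, and its flat points form $P(M',M)$. So the vertices of
$\mathcal A_{M'}$ at distance $i$ from $x$ form a coset of the annihilator of
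$M\cap M'$. The same holds with $M$ and $M'$ interchanged. Hence there is a
permutation $\tau_{MM'}$ of $(M\cap M')^*$ such that, for $y\in\mathcal A_{M'}$,
\[
d(x,y)=i\iff y|_{M\cap M'}=\tau_{MM'}(x|_{M\cap M'}).
\]

Let $M\sim M'$, and let $U$ be a hyperplane of $M\cap M'$. Choose $M''\sim M'$
with $M\cap M''=U$. Suppose that $x_j\in\mathcal A_M$ is adjacent to
$y_j\in\mathcal A_{M'}$ for $j=1,2$, and that $y_1=y_2$ on $U$. Without changing
$y_2$ on $M\cap M'$, we can arrange that $y_1=y_2$ on $M'\cap M''$. Then
$y_1,y_2$ have a common neighbor in $\mathcal A_{M''}$. It is at distance $2$
from $x_1$ and $x_2$, so $x_1=x_2$ on $U$. Thus $\tau_{MM'}$ maps every affine
line to a parallel line, and therefore
$\tau_{MM'}(\xi)=\lambda_{MM'}\xi+c_{MM'}$ with $\lambda_{MM'}\in\F_q^\times$ and
$c_{MM'}\in(M\cap M')^*$.

For a shortest path $M,M',M''$, the maps $\tau_{MM'}$ and $\tau_{M'M''}$ compose
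to $\tau_{MM''}$ on $(M\cap M'')^*$, whatever $M'$ is. So the product of the
scalars $\lambda$ is $1$ around each quadrangle, and hence around each closed
walk. After rescaling the identifications, all of them equal $1$.

In the same way, for a singular vector $v\ne0$, the values $c_{MM'}(v)$ sum to
zero around each closed walk in the graph $D_{n-2}(q)$ of the generators on $v$.
So there are homogeneous functions $f_M$ on the generators such that
$c_{MM'}=f_{M'}-f_M$ on $M\cap M'$ for $M\sim M'$. Label $x\in\mathcal A_M$ by
$x-f_M$. This gives the isomorphism. The last assertion follows along a shortest
path from $M$ to $M'$, all of whose vertices contain $M\cap M'$.
\end{proof}

\begin{claim}\label{cl:cocycle}
The prime power $q$ is even, and $\Delta\cong\widetilde D_n(q)$.
\end{claim}

\begin{proof}
For vectors $a,a'$ in a generator $M$, put $\gamma(a,a')=g(a+a')-g(a)-g(a')$,
where $g\in\mathcal L_M$. By Claim \ref{cl:labels}, this does not depend on $g$
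or $M$, and $\gamma$ determines all the sets $\mathcal L_M$.

The graph does not change if we subtract from all labels one homogeneous function
defined on the singular vectors. Each singular vector outside $W^*$ lies in
exactly one of the generators $N_u=\langle u\rangle\oplus u^\perp$, where
$0\ne u\in W$ and $\perp$ denotes the annihilator in $W^*$. Choose members of
$\mathcal L_W$ and $\mathcal L_{W^*}$. In each $\mathcal L_{N_u}$, take the member
that agrees with them on $\langle u\rangle$ and $u^\perp$. These functions fit
together, and we subtract the resulting function. Now $\gamma$ vanishes on $W$,
on $W^*$, and on each $N_u$.

Let $a=(u,\xi)$ and $a'=(v,\eta)$ lie in a generator, so that
$\xi(u)=\eta(v)=\xi(v)+\eta(u)=0$. If $u,v$ are dependent, then
$\gamma(a,a')=0=\kappa(a,a')$. Suppose that they are independent. The labels on
the generator $\langle a,a'\rangle\oplus\langle u,v\rangle^\perp$ are additive
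whenever one summand is in $\langle u,v\rangle^\perp$. So $\gamma(a,a')$ depends
only on $u$, $v$ and $s=\xi(v)$. We write it as $\gamma(u,v;s)$, and note that
$\gamma(u,v;0)=0$.

Let $u,v,w\in W$ be independent. Let $A$ be an alternating form on $W$ with
arbitrarily prescribed values $A(u,v)=s$, $A(v,w)=t$ and $A(u,w)=0$. On the
generator $\{(z,A(z,\cdot)):z\in W\}$, the definition of $\gamma$ gives
\[
\gamma(u,v;s)+\gamma(u+v,w;t)=\gamma(v,w;t)+\gamma(u,v+w;s).
\]
Taking $t=0$ and then $s=0$, we get $\gamma(u,v;s)=\gamma(u,v+w;s)$ and
$\gamma(u+v,w;t)=\gamma(v,w;t)$. Since $\dim W\ge4$, these moves connect all
independent pairs. Hence $\gamma(u,v;s)=\psi(s)$ for a single function $\psi$.
Homogeneity gives
\[
\psi(\mu^2s)=\mu\psi(s)\qquad(\mu,s\in\F_q).
\]

If $\psi=0$, then $\mathcal L_M=M^*$ for all $M$ and $\Delta\cong D_n(q)$, which
has no conical vertices. So $\psi\ne0$, and $\mu=-1$ shows that $q$ is even. Then
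$\psi(s)=\psi(1)\sqrt s$. Dividing all labels by $\psi(1)$, we obtain
$\gamma^2=\kappa$. The squares of the members of $\mathcal L_M$ are now exactly
the quadratic forms on $M$ with polar form $\kappa|_M$. As squaring is a
bijection of $\F_q$, we have $\Delta\cong\widetilde D_n(q)$.
\end{proof}

Thus $G$ is as in (3) in the remaining case. The graphs in (2) and (3) have the
intersection numbers of $D_{n,n}(q)$ and are not isomorphic to it
\cite{IMU,QXGK}. This proves the theorem.
\end{proof}

\begin{remark}
The constant $n_0$ is effective, but we have not computed it, and we make no
claim for $n<n_0$. The argument does not cover the intersection numbers of the
alternating forms graphs. For those, the mean in Lemma \ref{degree}(b) is about
$q^2$, which is below the bound $[3]$ in the proof of Lemma \ref{one}, so no
projective plane is forced.
\end{remark}

\end{document}
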